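# The optimal central limit theorem for additive functionals of independent fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B^1,B^2$ be independent $d$-dimensional fractional Brownian motions with Hurst index $H<2/d$. Nualart and Xu proved a central limit theorem for $\iint f(B^1_u-B^2_v)\,du\,dv$ when $H>2/(d+2)$ and $f$ satisfies a moment condition. We show that, for every $H<2/d$, this theorem holds if and only if $f\in\dot H^{-1/H}(\mathbb R^d)$. We also find the limit laws at all the critical indices $H=2/(d+2k)$. The mixed Gaussian limits follow from one stable functional limit theorem for sequences of distributions. It applies to any number of independent Gaussian processes, with possibly different Hurst indices.

## 1. Introduction and results

### 1.1. Previous results

Let $B^1,B^2$ be independent fractional Brownian motions (fBm) in $\mathbb R^d$ with index $H\in(0,1)$, where $Hd<2$. For $f\in L^1(\mathbb R^d)$ and $t=(t_1,t_2)$, put
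$$I_n(t)=\int_0^{nt_1}\!\!\int_0^{nt_2}f(B^1_u-B^2_v)\,dv\,du .$$
With $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, define
$$\gamma=\frac1H-\frac d2,\qquad \kappa=\Big(\int_{\mathbb R}e^{-|r|^{2H}/2}dr\Big)^2,\qquad [f]^2=\frac1{(2\pi)^d}\int|\hat f(\xi)|^2|\xi|^{-2/H}d\xi .$$
Let $L_t(x)$ be the local time of $B^1_u-B^2_v$ on $[0,t_1]\times[0,t_2]$, so that $L_t(0)$ is the intersection local time. Let $\Lambda$ be a field which, given $B^1,B^2$, is centered Gaussian with covariance $L_{s\wedge t}(0)$. The minimum is taken coordinatewise. The statement of interest is
$$n^{(Hd-2)/2}I_n\ \Longrightarrow\ \sqrt\kappa\,[f]\,\Lambda. \tag{1.1}$$

In 2012, Nualart and Xu [11] obtained (1.1) at fixed $t$ for $\frac2{d+1}<H<\frac2d$, assuming $\int f=0$ and $\int|x|^{2\gamma}|f|<\infty$. The best result I know is their later Theorem 1.1 in [12]. Under the same conditions on $f$, it gives (1.1) in $C([0,\infty)^2)$ for $\frac2{d+2}<H<\frac2d$, that is, for $\gamma<1$. It covers a class of self-similar Gaussian processes. The analogue for $N$ identically distributed processes, again with $\gamma<1$, is proposed there without proof.

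For a single process, Jaramillo, Nourdin, Nualart and Peccati [10] found three regimes in dimension one: mixed Gaussian, mixed Gaussian with a logarithmic correction, and convergence to a derivative of local time. Hong, Liu and Xu [7] extended this to higher dimensions, with cancellation up to order two. Both papers continue the work of [9]. For Brownian motions, see Weinryb and Yor [14], Biane [2], and Chen, Li, Marcus and Rosen [3]. The case $Hd=2$, in which there is no local time, is treated in [13] and is not considered here.

### 1.2. The result for two fractional Brownian motions

Write $m_\alpha=\int x^\alpha f(x)\,dx$.

**Theorem 1.** *Let $H\in(0,1)$, $Hd<2$ and $f\in L^1(\mathbb R^d)$.*

**(a)** *The following are equivalent:*

1. *$[f]<\infty$;*
2. *$(n^{(Hd-2)/2}I_n(t))_{n\ge1}$ is tight for every $t$;*
3. *$n^{(Hd-2)/2}I_n$ converges in law in $C([0,\infty)^2)$.*

*In that case (1.1) holds. If $\gamma\notin\mathbb N$, a sufficient condition is that $\int|x|^\gamma|f|<\infty$ and $m_\alpha=0$ for $|\alpha|<\gamma$.*

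*For (b) and (c), let $k\ge0$ be an integer such that $\int|x|^k|f|<\infty$ and $m_\alpha=0$ for $|\alpha|<k$.*

**(b)** *If $k=\gamma$, that is, $H=2/(d+2k)$, then in $C([0,\infty)^2)$*
$$\frac{I_n}{\sqrt{n^{2-Hd}\log n}}\Longrightarrow\sigma\Lambda,\qquad \sigma^2=\frac{\kappa H}{(2\pi)^d(k!)^2}\int_{S^{d-1}}\Big(\int(\omega\cdot x)^kf(x)\,dx\Big)^2d\omega .$$

**(c)** *If $k<\gamma$, then $n^{H(d+k)-2}I_n\Longrightarrow\sum_{|\alpha|=k}\frac{m_\alpha}{\alpha!}\,\partial^\alpha L(0)$ in $C([0,\infty)^2)$.*

Part (a) removes the lower bound on $H$ and gives a necessary and sufficient condition on $f$. It is new even in the range of [12], where in particular it halves the order of the moment required. Part (b) treats the endpoint $H=2/(d+2)$ and every later critical index. Part (c) is the easy regime and is included to complete the picture. Derivatives of $L$ were studied in [6, 8].

### 1.3. General results

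Let $Y^1,\dots,Y^N$, with $N\ge1$, be independent continuous centered Gaussian processes in $\mathbb R^d$ starting at $0$. The coordinates of $Y^j$ are independent copies of a real process $y$. We assume that $y$ satisfies the following conditions with $H=H_j\in(0,1)$.

**(G1)** For each $m$ there is $c_m>0$ such that, for $0=s_0<s_1<\dots<s_m$ and real $x_k$,
$$\operatorname{Var}\Big(\sum_kx_k(y_{s_k}-y_{s_{k-1}})\Big)\ge c_m\sum_kx_k^2(s_k-s_{k-1})^{2H}.$$

**(G2)** Put $D_s^h=|h|^{-H}(y_{s+h}-y_s)$. For distinct $s,s'>0$ and any $r\ge0$, as $h,h'\to0$,
$$E(D_s^h)^2\to1,\qquad E[D_s^hy_r]\to0,\qquad E[D_s^hD_{s'}^{h'}]\to0 .$$

For fBm, (G1) is local nondeterminism; see [1] and [11, Lemma 2.1]. The three quantities in (G2) are then $1$, $O(|h|^H+|h|^{1-H})$ and $O(|hh'|^{1-H})$. Up to a normalizing constant, these conditions also follow from hypotheses (H1)–(H3) of [12]. We do not assume self-similarity.

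For $t\in[0,\infty)^N$ let $X(t)=\sum_jY^j(t_j)$, and put
$$Q=\sum_j\frac1{H_j},\qquad\gamma=\frac{Q-d}2,\qquad\kappa_j=\int_{\mathbb R}e^{-|r|^{2H_j}/2}dr,\qquad\kappa=\prod_j\kappa_j .$$
**We assume $Q>d$ throughout.** Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$\|f\|^2=\frac1{(2\pi)^d}\int|\hat f|^2\langle\xi\rangle^{-Q}d\xi,\qquad [f]^2=\frac1{(2\pi)^d}\int|\hat f|^2|\xi|^{-Q}d\xi .$$
Let $\mathcal H=H^{-Q/2}(\mathbb R^d)$ be the space of real tempered distributions with $\|f\|<\infty$. It contains all finite signed measures. The operator $J=(1-\Delta)^{-Q/4}$ maps $\mathcal H$ isometrically onto $L^2$.

For a box $R\subset[0,\infty)^N$ and a real Schwartz function $f$, let
$$A_R(f)=\int_Rf(X(s))\,ds,\qquad A_t(f)=A_{[0,t]}(f).$$

**Proposition 2.** *For all $T>0$ and $1\le p<\infty$, the map $f\mapsto A(f)$ extends to a bounded linear map $\mathcal H\to L^p(\Omega;C([0,T]^N))$, and*
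$$\|A_R(f)\|_{L^p}\le C_{p,T}\,|R|^{\gamma/Q}\,\|f\|,\qquad R\subset[0,T]^N. \tag{1.2}$$
*For $f\in L^1$, the extension is the Lebesgue integral $\int_Rf(X(s))\,ds$.*

Set $L_t(x)=A_t(\delta_x)$. A finite signed measure $\nu$ equals the Bochner integral $\int\delta_x\,\nu(dx)$ in $\mathcal H$. Hence $A_t(\nu)=\int L_t(x)\,\nu(dx)$, and $L$ is the usual local time of $X$. For integers $k<\gamma$, the map $x\mapsto\delta_x\in\mathcal H$ is $C^k$. So the $L^p$-derivatives $\partial^\alpha L_t(x)=A_t((-\partial)^\alpha\delta_x)$ exist for $|\alpha|<\gamma$.

*Stable convergence* will mean convergence in law jointly with $Y=(Y^1,\dots,Y^N)$, in the locally uniform topology.

**Theorem 3.** *Let $(f_{n,a})_{n\ge1}$, $1\le a\le r$, be bounded sequences in $\mathcal H$, and let $u_{n,a}=Jf_{n,a}$. Assume that, for all $a,b$:*

**(V)** *$u_{n,a}u_{n,b}\,dx\to\nu_{ab}$ vaguely;*

**(D)** *$\displaystyle\sup_{\zeta\in\mathbb R^d}\int_{|\xi-\zeta|\le1}|\hat u_{n,a}(\xi)|^2d\xi\to0$.*

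*Then $(A(f_{n,a}))_{a\le r}$ converges stably, and with all mixed moments, to a continuous field $(Z^a)_{a\le r}$. Given $Y$, this field is centered Gaussian with*
$$E[Z^a_sZ^b_t\mid Y]=\kappa\int L_{s\wedge t}(x)\,\nu_{ab}(dx).$$
*Condition (D) is automatic if each $u_{n,a}^2\,dx$ converges, against all bounded continuous functions, to a measure singular with respect to Lebesgue measure.*

Condition (V) always holds along a subsequence.

Fix $z\in\mathbb R^d$ and let $f^\varepsilon(x)=\varepsilon^{-d}f((x-z)/\varepsilon)$. Let $\Lambda^z$ be, given $Y$, centered Gaussian with covariance $L_{s\wedge t}(z)$.

**Theorem 4.** *Let $f\in\mathcal H$ and let $\varepsilon\downarrow0$.*

**(i)** *If $[f]<\infty$, then $\varepsilon^{-\gamma}A(f^\varepsilon)\to\sqrt\kappa\,[f]\,\Lambda^z$ stably.*

**(ii)** *Conversely, let the $Y^j$ be fBms and let $z=0$. Suppose that, for some $b>1$ and every $t$, the family $\{\varepsilon^{-\gamma}A_t(f^\varepsilon):\varepsilon=b^{-i},\ i\in\mathbb N\}$ is tight. Then $[f]<\infty$.*

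*For (iii) and (iv), suppose that $\hat f(\xi)=P(\xi)+o(|\xi|^\beta)$ as $\xi\to0$, where $P$ is continuous away from $0$ and positively homogeneous of degree $\beta\ge0$.*

**(iii)** *If $\beta=\gamma$, then $\varepsilon^{-\gamma}|\log\varepsilon|^{-1/2}A(f^\varepsilon)\to\sqrt\kappa\,\sigma_P\,\Lambda^z$ stably, where $\sigma_P^2=(2\pi)^{-d}\int_{S^{d-1}}|P|^2$.*

**(iv)** *If $\beta<\gamma$, then $\varepsilon^{-\beta}A(f^\varepsilon)\to A(g)$ in every $L^p(\Omega;C([0,T]^N))$, $p<\infty$, where $\hat g(\xi)=e^{-iz\cdot\xi}P(\xi)$.*

Parts (iii) and (iv) allow non-integer $\beta$. In particular, they cover $f=q_\beta-\delta_0$ for an isotropic $\beta$-stable density $q_\beta$, a case raised for $N=1$ in a remark of [7].

**Corollary 5.** *Let $\mu$ be a finite signed measure with $\int|x|^\gamma d|\mu|<\infty$ and moments $m_\alpha$. Put $f=\mu-\sum_{|\alpha|<\gamma}\frac{m_\alpha}{\alpha!}(-\partial)^\alpha\delta_0$, so that*
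$$A_t(f^\varepsilon)=\int L_t(z+\varepsilon x)\,\mu(dx)-\sum_{|\alpha|<\gamma}\varepsilon^{|\alpha|}\frac{m_\alpha}{\alpha!}\,\partial^\alpha L_t(z).$$
*If $\gamma\notin\mathbb N$, then $[f]<\infty$ and Theorem 4(i) applies. If $\gamma\in\mathbb N$, then Theorem 4(iii) applies with $P(\xi)=\frac1{\gamma!}\int(-i\xi\cdot x)^\gamma\mu(dx)$.*

This contains the $N$-process statement proposed in [12]. With $\mu=\delta_x$, it gives the limit law of the Taylor remainder of the local time.

As a check on the constants, take two Brownian motions in dimension one and $f=2\delta_0-\delta_1-\delta_{-1}$. Then $\gamma=3/2$ and $\kappa[f]^2=16\cdot\frac23=\frac{32}3$, in agreement with [3].

### 1.4. Method

The Fourier expansion of moments, and the decoupling of time orderings by a Cauchy–Schwarz or Hölder inequality, come from [11]. The observation that frequencies pair up, in the same way for all the processes, comes from [12, 13]. The measures $\nu_{ab}$ are defect measures in the sense familiar from PDE; compare [5].

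We replace the chaining arguments of [7, 12], which use regularity of $\hat f$, by a Hilbert–Schmidt estimate that needs none.

We also identify limits through *conditional* moments, so we never need the mixed Gaussian law to be determined by its moments. This matters because the intersection local time has tails of logarithmic order $-x^{1/(Hd)}$ [4]. Carleman's criterion therefore does not apply to $\Lambda_t$ when $Hd>1$.

## 2. The moment bound

Fix $T$. Constants may depend on $T$, on the order $m$ of the moment, and on the law of $Y$.

Let $\mathcal G$ be the set of random variables $G=\prod_jG_j$, where $G_j=\exp(\ell_j-\frac12E\ell_j^2)$ and $\ell_j$ lies in the closed real linear span of the coordinates of $Y^j$. For $V$ in the same span,
$$E[G_je^{iV}]=\exp\big(iE[\ell_jV]-\tfrac12EV^2\big). \tag{2.1}$$

Take boxes $R_k=\prod_jI_{jk}\subset[0,T]^N$ and Schwartz functions $f_k$, for $1\le k\le m$. Fourier inversion and independence give
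$$E\Big[G\prod_kA_{R_k}(f_k)\Big]=\frac1{(2\pi)^{md}}\sum_{\pi_1,\dots,\pi_N}\int_{\mathbb R^{md}}\prod_k\hat f_k(\xi_k)\prod_jM_{j,\pi_j}(\xi)\,d\xi. \tag{2.2}$$
Here the $\pi_j$ run over the permutations of $\{1,\dots,m\}$, and
$$M_{j,\pi}(\xi)=\int_{\prod_kI_{jk}}\mathbf 1\{s_{\pi(1)}<\dots<s_{\pi(m)}\}\,E\Big[G_j\exp\Big(i\sum_k\xi_k\cdot Y^j(s_k)\Big)\Big]ds .$$

Put $\eta_k^\pi=\xi_{\pi(k)}+\dots+\xi_{\pi(m)}$, with $\eta^\pi_{m+1}=0$ and $s_{\pi(0)}=0$. By summation by parts, (2.1) and (G1), the last integrand has modulus at most
$$\exp\Big(-c\sum_k|\eta_k^\pi|^2(s_{\pi(k)}-s_{\pi(k-1)})^{2H_j}\Big). \tag{2.3}$$

For $\rho\ge1$ let $w_\rho(\eta)=(\rho^2+|\eta|^2)^{-Q/2}$, and let $w=w_1$. Since $\int_0^he^{-c|\eta|^2s^{2H}}ds\le\min(h,C|\eta|^{-1/H})$, integration over the time gaps gives
$$|M_{j,\pi}(\xi)|\le C\prod_kw_{\rho_j}(\eta_k^\pi)^{1/(QH_j)} \tag{2.4}$$
with $\rho_j=1$.

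If all the $R_k$ equal one box with side lengths $h_j$, then (2.4) also holds with $\rho_j=(T/h_j)^{H_j}$. Indeed, each gap then ranges over a subinterval of $[0,\infty)$ of length at most $h_j$, and (2.3) decreases in each gap.

Define the measures
$$\mu_{\pi,\rho}(d\xi)=\prod_k|\hat f_k(\xi_k)|\prod_kw_\rho(\eta_k^\pi)\,d\xi .$$
Since $\sum_j1/(QH_j)=1$, Hölder's inequality gives, for every Borel set $S$,
$$\int_S\prod_k|\hat f_k(\xi_k)|\prod_j|M_{j,\pi_j}(\xi)|\,d\xi\le C\prod_j\mu_{\pi_j,\rho_j}(S)^{1/(QH_j)}. \tag{2.5}$$

In the variables $\eta_k=\eta_k^\pi$, the total mass is an inner product in $L^2(\mathbb R^d)$:
$$\mu_{\pi,\rho}(\mathbb R^{md})=\big\langle\sqrt{w_\rho},\,U_1\cdots U_{m-1}g\big\rangle. \tag{2.6}$$
Here $g=\sqrt{w_\rho}\,|\hat f_{\pi(m)}|$, and $U_k$ is the operator with kernel
$$U_k(\eta,\eta')=\sqrt{w_\rho(\eta)}\;|\hat f_{\pi(k)}(\eta-\eta')|\;\sqrt{w_\rho(\eta')}.$$
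One of $|\eta|,|\eta'|$ is at least $|\eta-\eta'|/2$. Therefore
$$w_\rho(\eta)w_\rho(\eta')\le2^Qw(\eta-\eta')\big(w_\rho(\eta)+w_\rho(\eta')\big). \tag{2.7}$$
As $\int w_\rho=C\rho^{-2\gamma}$, we obtain
$$\|\sqrt{w_\rho}\|_2\le C\rho^{-\gamma},\qquad\|U_k\|_{\rm HS}\le C\rho^{-\gamma}\|f_{\pi(k)}\|,\qquad\|g\|_2\le C\|f_{\pi(m)}\| .$$
Thus, for arbitrary $f_k\in\mathcal H$,
$$\mu_{\pi,\rho}(\mathbb R^{md})\le C\rho^{-m\gamma}\prod_k\|f_k\|. \tag{2.8}$$

**Proof of Proposition 2.** Take $m$ even, $G=1$, $R_k=R$ and $f_k=f$. By (2.2), (2.5) and (2.8),
$$E\,A_R(f)^m\le C\|f\|^m\prod_j\rho_j^{-m\gamma/(QH_j)}\le C\|f\|^m|R|^{m\gamma/Q}.$$
This is (1.2) for Schwartz functions. It implies
$$\|A_t(f)-A_s(f)\|_{L^p}\le C|t-s|^{\gamma/Q}\|f\|\qquad\text{for all }p<\infty. \tag{2.9}$$
Since $A_0(f)=0$, Kolmogorov's criterion and density give the extension.

The density of $X(t)$ is at most $(2\pi)^{-d}\int Ee^{i\xi\cdot X(t)}d\xi$. By (2.4) with $m=1$, the integral of this bound over $[0,T]^N$ is at most $C\int w<\infty$. Hence
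$$E\int_{[0,T]^N}|f(X(t))|\,dt\le C\|f\|_{L^1}.$$
The last assertion follows by approximation in $L^1$, which embeds continuously in $\mathcal H$. ∎

By (2.5), (2.8) and continuity, formula (2.2) holds for all $f_k\in\mathcal H$, with absolutely convergent integrals.

## 3. Proof of Theorem 3

**Proposition 6.** *Let $(f_{n,k})_n$, $1\le k\le m$, be bounded sequences in $\mathcal H$ satisfying (V) and (D). For $G\in\mathcal G$ and boxes $R_k$,*
$$E\Big[G\prod_kA_{R_k}(f_{n,k})\Big]\longrightarrow\sum_{\mathsf p}E\Big[G\prod_{\{a,b\}\in\mathsf p}\kappa\,A_{R_a\cap R_b}(\nu_{ab})\Big].$$
*The sum runs over the pairings $\mathsf p$ of $\{1,\dots,m\}$ and is zero for odd $m$. When $m=2$, condition (D) may be replaced by the weaker condition*

**(D₀)** *$\hat f_{n,k}\to0$ in $L^2_{\rm loc}$.*

**Proof.** Use the notation of Section 2 with $f_k=f_{n,k}$ and $\rho=1$. Write $\mu^n_\pi$ for $\mu_{\pi,1}$. These measures have bounded mass by (2.8). Only Step 2 uses more than (D₀), and that step is vacuous for $m=2$.

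**Step 1: the frequencies pair up.** Fix $K\ge1$. Let $\Pi$ be multiplication by $\mathbf 1\{|\eta|\le K\}$, and let $\Pi^\perp=1-\Pi$. Split (2.6) into the $2^m$ terms
$$\big\langle\Pi_1\sqrt w,\ (\Pi_1U_1\Pi_2)\cdots(\Pi_{m-1}U_{m-1}\Pi_m)\,\Pi_mg\big\rangle,\qquad\Pi_k\in\{\Pi,\Pi^\perp\}.$$
Each term is the $\mu_\pi^n$-measure of the set where $|\eta_k|\le K$ exactly for those $k$ with $\Pi_k=\Pi$.

By (2.7) and $\int_{|\eta|>K}w\le CK^{-2\gamma}$,
$$\|\Pi^\perp\sqrt w\|_2+\|\Pi^\perp U_k\Pi^\perp\|_{\rm HS}\le CK^{-\gamma}.$$
By (D₀), for fixed $K$,
$$\|\Pi U_k\Pi\|_{\rm HS}+\|\Pi g\|_2\to0\qquad(n\to\infty).$$
So a term has upper limit at most $CK^{-\gamma}$ unless the sequence $\Pi_1,\dots,\Pi_m$ starts with $\Pi$, alternates, and ends with $\Pi^\perp$.

For odd $m$ there is no such sequence. Letting $K\to\infty$ shows that the total mass of $\mu_\pi^n$ tends to zero, and (2.5) proves the proposition in this case.

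From now on let $m=2q$. A permutation $\pi$ *induces* the pairing $\{\{\pi(2l-1),\pi(2l)\}:l\le q\}$. For a pairing $\mathsf p$, set
$$D_{\mathsf p,K}=\{\xi:\ |\xi_a+\xi_b|\le2K\text{ for all }\{a,b\}\in\mathsf p\}.$$
Suppose that $\pi$ induces $\mathsf p$. Since $\xi_{\pi(2l-1)}+\xi_{\pi(2l)}=\eta_{2l-1}-\eta_{2l+1}$, the set corresponding to the alternating sequence lies in $D_{\mathsf p,K}$. Hence
$$\limsup_n\mu_\pi^n(D_{\mathsf p,K}^{\,c})\le CK^{-\gamma}. \tag{3.1}$$

On $D_{\mathsf p,K}$ we have $|\eta_k|\le mK$ for odd $k$. Also,
$$\eta_{2l}=\xi_{\pi(2l)}+\eta_{2l+1}=-\xi_{\pi(2l-1)}+\eta_{2l-1}. \tag{3.2}$$
It follows that
$$\prod_kw(\eta^\pi_k)\le C_K\prod_k\langle\xi_k\rangle^{-Q/2}\qquad\text{on }D_{\mathsf p,K}. \tag{3.3}$$
Thus $\mu_\pi^n\le C_K\tau_n$ on $D_{\mathsf p,K}$, where
$$\tau_n(d\xi)=\prod_{\{a,b\}\in\mathsf p}|\hat u_{n,a}(\xi_a)|\,|\hat u_{n,b}(\xi_b)|\,\mathbf 1\{|\xi_a+\xi_b|\le2K\}\,d\xi_a\,d\xi_b .$$
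Apply Cauchy–Schwarz with $\xi_a+\xi_b$ fixed. For every Borel set $S\subset\mathbb R^d$, the factor of $\tau_n$ belonging to $\{a,b\}$ gives $\{\xi_a\in S\}$ mass at most
$$C_K\|\hat u_{n,a}\|_{L^2(S)}. \tag{3.4}$$
In particular, each factor has bounded mass.

**Step 2: all the processes use the same pairing.** Consider a term of (2.2) in which two of the permutations induce different pairings $\mathsf p$ and $\mathsf p'$. Choose $\{a,c\}\in\mathsf p'\setminus\mathsf p$. Then $a$ and $c$ belong to different pairs of $\mathsf p$.

On $D_{\mathsf p',K}$, the variable $\xi_a$ lies in the ball $B(-\xi_c,2K)$. Integrate first over the pair of $\mathsf p$ that contains $a$. By (3.4) and (D),
$$\tau_n(D_{\mathsf p',K})\le C_K\sup_\zeta\|\hat u_{n,a}\|_{L^2(B(\zeta,2K))}\to0 .$$
Cover $\mathbb R^{md}$ by $D_{\mathsf p,K}^{\,c}$, $D_{\mathsf p',K}^{\,c}$ and $D_{\mathsf p,K}\cap D_{\mathsf p',K}$. Apply (2.5) to each set, using (3.1) for the first two. Letting $n\to\infty$ and then $K\to\infty$ shows that the term tends to zero.

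Let $M_{j,\mathsf p}$ be the sum of $M_{j,\pi}$ over all $\pi$ inducing $\mathsf p$. It remains to find, for each $\mathsf p$, the limit of
$$(2\pi)^{-md}\int\prod_k\hat f_{n,k}(\xi_k)\prod_jM_{j,\mathsf p}(\xi)\,d\xi. \tag{3.5}$$

**Step 3: high-frequency asymptotics.** Write $\mathsf p=\{\{a_l,b_l\}:l\le q\}$. Use the coordinates $\theta_l=\xi_{a_l}+\xi_{b_l}$ and $\lambda_l=\xi_{b_l}$. Define the bounded continuous function
$$\Psi_j(\theta)=\int_{\prod_l(I_{ja_l}\cap I_{jb_l})}E\Big[G_j\exp\Big(i\sum_l\theta_l\cdot Y^j(v_l)\Big)\Big]dv .$$
We claim that, uniformly on $D_{\mathsf p,K}$,
$$M_{j,\mathsf p}(\xi)\prod_k\langle\xi_k\rangle^{1/(2H_j)}-\kappa_j^q\,\Psi_j(\theta)\to0\qquad\text{as }\min_l|\lambda_l|\to\infty. \tag{3.6}$$

By compactness, it suffices to prove this along sequences for which $\theta$ converges to some $\theta^*$. Write $H=H_j$. In the integral defining $M_{j,\mathsf p}$, substitute
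$$s_{a_l}=v_l,\qquad s_{b_l}=v_l+r_l|\lambda_l|^{-1/H}.$$
The Jacobian $\prod_l|\lambda_l|^{-1/H}$ is asymptotic to $\prod_k\langle\xi_k\rangle^{-1/(2H)}$. The Gaussian variable in the exponent becomes
$$\sum_l\theta_l\cdot Y^j(v_l)+\sum_lV_l,\qquad V_l=\lambda_l\cdot\big(Y^j(v_l+r_l|\lambda_l|^{-1/H})-Y^j(v_l)\big).$$

On the domain of integration, the two times of each pair are adjacent. By (3.2), the vector $\eta$ attached to the gap between them eventually has modulus at least $|\lambda_l|/2$. So (2.3) bounds the integrand by the integrable function
$$\mathbf 1_{[0,T]^q}(v)\exp\Big(-c\sum_l|r_l|^{2H}\Big).$$

For almost every $(v,r)$, the $r_l$ are nonzero, and the $v_l$ are positive, distinct, and not endpoints of any $I_{jk}$. For such $(v,r)$, the ordering of the times eventually induces $\mathsf p$. The indicator of the domain therefore tends to $\prod_l\mathbf 1\{v_l\in I_{ja_l}\cap I_{jb_l}\}$.

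By (G2), $EV_l^2\to|r_l|^{2H}$, and $E[V_lV_{l'}]\to0$ for $l\ne l'$. Moreover, $V_l$ is bounded in $L^2$ and its covariance with each coordinate of each $Y^j(s)$ tends to zero. Hence $E[\ell_jV_l]\to0$ as well. By (2.1), the expectation in the integrand tends to
$$e^{-\frac12\sum_l|r_l|^{2H}}\,E\Big[G_j\exp\Big(i\sum_l\theta_l^*\cdot Y^j(v_l)\Big)\Big].$$
Dominated convergence proves (3.6).

**Step 4: the limit.** Put $\Psi=\prod_j\Psi_j$. By (2.4), (3.3) and (3.6), the function
$$\prod_jM_{j,\mathsf p}(\xi)\prod_k\langle\xi_k\rangle^{Q/2}-\kappa^q\Psi(\theta)$$
is bounded on $D_{\mathsf p,K}$ and tends to zero there as $\min_l|\lambda_l|\to\infty$. It does not depend on $n$. By (3.4) and (D₀), $\tau_n\{\min_l|\lambda_l|\le K'\}\to0$ for every $K'$.

Recall that $\hat u*\hat v=(2\pi)^d\,\widehat{uv}$. Integrating out the $\lambda_l$, the part of (3.5) over $D_{\mathsf p,K}$ therefore equals
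$$\frac{\kappa^q}{(2\pi)^{qd}}\int_{\max_l|\theta_l|\le2K}\Psi(\theta)\prod_l\widehat{u_{n,a_l}u_{n,b_l}}(\theta_l)\,d\theta+o(1).$$

The products $u_{n,a}u_{n,b}$ are bounded in $L^1$. By (V) and the Riemann–Lebesgue lemma, their Fourier transforms converge to $\hat\nu_{ab}$ weak-$*$ in $L^\infty$. Products in separate variables then also converge weak-$*$, since tensor products span a dense subspace of $L^1$.

Let $n\to\infty$ and then $K\to\infty$, using (2.5) and (3.1) on $D_{\mathsf p,K}^{\,c}$. The limit of (3.5) is
$$\frac{\kappa^q}{(2\pi)^{qd}}\int_{\mathbb R^{qd}}\Psi(\theta)\prod_l\hat\nu_{a_lb_l}(\theta_l)\,d\theta .$$
By (2.2) with $q$ in place of $m$, this integral converges absolutely and the expression equals $\kappa^qE[G\prod_lA_{R_{a_l}\cap R_{b_l}}(\nu_{a_lb_l})]$. ∎

**Proof of Theorem 3.** By (2.9), the sequence $(Y,(A(f_{n,a}))_a)$ is tight. Let $(Y,Z)$ be a subsequential limit.

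Take $G\in\mathcal G$ such that each $\ell_j$ is a finite linear combination of values of the coordinates of $Y^j$. These $G$ are continuous functions of $Y$, have all moments, and span a dense subspace of $L^2(\sigma(Y))$. Uniform integrability, which follows from (1.2), and Proposition 6 give
$$E\Big[\prod_{k=1}^mZ^{a_k}_{t^k}\,\Big|\,Y\Big]=\sum_{\mathsf p}\prod_{\{k,l\}\in\mathsf p}\kappa\,A_{t^k\wedge t^l}(\nu_{a_ka_l})\qquad\text{a.s.}$$
Outside one null set, this holds for all $m$, all indices $a_k$ and all rational points $t^k$.

These are the moments of a centered Gaussian family, and Gaussian laws are determined by their moments. Since $Z$ is continuous, its conditional law given $Y$ is the one stated. All subsequential limits thus agree, which proves stable convergence. Moments converge by (1.2).

For the last assertion, let $u_n^2\,dx$ converge weakly to a singular measure $\nu$. Given $\delta>0$, choose an open set $O$ with $|O|<\delta$ and $\nu(O^c)=0$. The portmanteau theorem gives $\|u_n\mathbf 1_{O^c}\|_2\to0$. Cauchy–Schwarz gives $\|\widehat{u_n\mathbf 1_O}\|_\infty\le C\sqrt\delta$. So the upper limit in (D) is at most $C\delta$, and $\delta$ is arbitrary. ∎

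## 4. Dilations: Theorem 4(i), (iii), (iv) and Corollary 5

Translation commutes with $J$, preserves $\|\cdot\|$, and translates the measures in (V). It therefore suffices to do the following deterministic computations with $z=0$.

**Proof of (i).** Let $u_\varepsilon=\varepsilon^{-\gamma}Jf^\varepsilon$. Since $Q/2-\gamma=d/2$,
$$\hat u_\varepsilon(\xi)=\varepsilon^{d/2}g_\varepsilon(\varepsilon\xi),\qquad g_\varepsilon(\xi)=(\varepsilon^2+|\xi|^2)^{-Q/4}\hat f(\xi).$$
Define $u\in L^2$ by $\hat u=|\xi|^{-Q/2}\hat f$, so that $\|u\|_2=[f]$. Dominated convergence gives $g_\varepsilon\to\hat u$ in $L^2$. Hence
$$\|u_\varepsilon-\varepsilon^{-d/2}u(\cdot/\varepsilon)\|_2\to0,$$
and $u_\varepsilon^2\,dx\to[f]^2\delta_0$ weakly. Theorem 3 applies. ∎

**Proof of (iii).** Let $l_\varepsilon=|\log\varepsilon|$ and $u_\varepsilon=l_\varepsilon^{-1/2}\varepsilon^{-\gamma}Jf^\varepsilon$. Then
$$\hat u_\varepsilon(\xi)=l_\varepsilon^{-1/2}\varepsilon^{-\gamma}\hat f(\varepsilon\xi)\langle\xi\rangle^{-Q/2}.$$
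The function $P_0(\xi)=P(\xi)|\xi|^{-Q/2}$ is continuous away from $0$ and homogeneous of degree $-d/2$.

Fix $\theta\in\mathbb R^d$. For small $\delta>0$ let $S=\{1/\delta\le|\xi|\le\delta/\varepsilon\}$. On $S$, both $\hat u_\varepsilon(\xi)$ and $\hat u_\varepsilon(\xi+\theta)$ differ from $l_\varepsilon^{-1/2}P_0(\xi)$ by at most
$$\omega(\delta)\,l_\varepsilon^{-1/2}|\xi|^{-d/2}.$$
Here $\omega(\delta)$ is independent of $\varepsilon$ and tends to zero with $\delta$. This follows from the expansion of $\hat f$ and the uniform continuity of $P_0$ near the unit sphere.

On $S^c$, both functions have squared $L^2$-norm $O_\delta(1/l_\varepsilon)$ as $\varepsilon\to0$. For the inner region, use $|\hat f(\zeta)|\le C|\zeta|^\gamma$ near $0$. For the outer region, use $\int_{|\zeta|\ge\delta/2}|\hat f|^2|\zeta|^{-Q}d\zeta<\infty$.

Polar coordinates give $l_\varepsilon^{-1}\int_S|P_0|^2\to\int_{S^{d-1}}|P|^2$ and $l_\varepsilon^{-1}\int_S|\xi|^{-d}d\xi\le C$. Letting $\varepsilon\to0$ and then $\delta\to0$, we obtain
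$$\widehat{u_\varepsilon^2}(\theta)=(2\pi)^{-d}\int\hat u_\varepsilon(\xi+\theta)\overline{\hat u_\varepsilon(\xi)}\,d\xi\longrightarrow\sigma_P^2 .$$
The case $\theta=0$ shows that $u_\varepsilon$ is bounded in $L^2$. By Lévy's continuity theorem, $u_\varepsilon^2\,dx\to\sigma_P^2\delta_0$ weakly. Theorem 3 applies. ∎

**Proof of (iv).** We have $\varepsilon^{-\beta}\hat f(\varepsilon\xi)\to P(\xi)$ for $\xi\neq0$. For a fixed small $\delta$, this function is bounded by $C|\xi|^\beta$ on $\{|\xi|\le\delta/\varepsilon\}$. The bound belongs to $L^2(w\,d\xi)$ because $\beta<\gamma$. On the complement,
$$\int_{|\xi|>\delta/\varepsilon}\varepsilon^{-2\beta}|\hat f(\varepsilon\xi)|^2w(\xi)\,d\xi\le\varepsilon^{2(\gamma-\beta)}\int_{|\zeta|>\delta}|\hat f(\zeta)|^2|\zeta|^{-Q}d\zeta\to0 .$$
Thus $\varepsilon^{-\beta}f^\varepsilon\to g$ in $\mathcal H$, and Proposition 2 applies. ∎

**Proof of Corollary 5.** We have
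$$\hat f(\xi)=\int r(\xi\cdot x)\,\mu(dx),\qquad r(s)=e^{-is}-\sum_{0\le k<\gamma}\frac{(-is)^k}{k!}.$$

If $\gamma\notin\mathbb N$, then $|r(s)|\le C\min(|s|^{\lfloor\gamma\rfloor},|s|^{\lfloor\gamma\rfloor+1})$. Hence
$$\int|r(\xi\cdot x)|^2|\xi|^{-d-2\gamma}d\xi\le C|x|^{2\gamma}.$$
Minkowski's inequality gives $[f]\le C\int|x|^\gamma d|\mu|$.

If $\gamma\in\mathbb N$, then $|r(s)-(-is)^\gamma/\gamma!|\le C|s|^\gamma\min(1,|s|)$. Dominated convergence gives $\hat f=P+o(|\xi|^\gamma)$. ∎

## 5. Necessity: Theorem 4(ii)

For $\varepsilon>0$, write $S_\varepsilon g=\varepsilon^{-\gamma-d}g(\cdot/\varepsilon)$. Then $S_\varepsilon S_\delta=S_{\varepsilon\delta}$ and
$$\|S_\varepsilon g\|^2=(2\pi)^{-d}\int|\hat g(\xi)|^2(\varepsilon^2+|\xi|^2)^{-Q/2}d\xi. \tag{5.1}$$
In particular, $\|S_\varepsilon g\|$ is nonincreasing in $\varepsilon$.

Let $R=[1,2]^N$. Since $A_R$ is a signed sum of the $A_t$ over the corners of $R$, the sequence $A_R(S_{b^{-i}}f)$ is tight. Suppose, for a contradiction, that $[f]=\infty$.

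**Step 1: choice of scales.** Fix $\chi\in C_c^\infty(\mathbb R^d)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\chi_k=\chi(b^{-k}\cdot)$ and
$$e_i=\|\chi\,S_{b^{-i}}f\|=\|S_{b^{-i}}(\chi_if)\| .$$
We have $\chi_if\to f$ as distributions. By (5.1) and lower semicontinuity of the norm, $\liminf_ie_i\ge\|S_\delta f\|$ for every $\delta>0$. Letting $\delta\to0$ gives $e_i\to\infty$.

Multiplication by $\chi$ is bounded on $\mathcal H$, so (5.1) also gives $e_i\le Cb^{iQ/2}$. Thus $b^{-iQ}e_i$ is eventually positive and tends to zero. It therefore attains its maximum on every tail. This yields indices $i_n\to\infty$ such that
$$e_{i_n+k}\le b^{kQ}e_{i_n}\qquad\text{for all }k\ge0 .$$

Put $h_n=S_{b^{-i_n}}f/e_{i_n}$. We have $\chi_kS_{b^{-i}}f=S_{b^k}(\chi S_{b^{-i-k}}f)$, and $S_{b^k}$ is a contraction. Hence
$$\|\chi h_n\|=1,\qquad\|\chi_kh_n\|\le b^{kQ},\qquad A_R(h_n)\to0\text{ in probability}. \tag{5.2}$$

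**Step 2: convergence in $L^2$.** Let $X^*=\sup_{t\in R}|X(t)|$. This variable has Gaussian tails by Fernique's theorem.

If $g\in\mathcal H$ vanishes on $\{|x|<r\}$, then $A_R(g)=0$ a.s. on $\{X^*<r\}$. Indeed, for any $r'<r$, mollification and cutoff approximate $g$ in $\mathcal H$ by test functions vanishing on $\{|x|\le r'\}$.

Consequently $A_R(h_n)=A_R(\chi_kh_n)$ on $\{X^*<b^k\}$. By (1.2), (5.2) and Hölder's inequality,
$$\|A_R(h_n)\|_{L^4}\le C+C\sum_{k\ge1}b^{kQ}\,\mathbb P(X^*\ge b^{k-1})^{1/8}<\infty,$$
uniformly in $n$. So $A_R(h_n)\to0$ in $L^2$. Splitting according to whether $X^*<b^k$, we also get
$$\limsup_n\|A_R(\chi_kh_n)\|_{L^2}\le Cb^{kQ}\,\mathbb P(X^*\ge b^k)^{1/4}\xrightarrow[k\to\infty]{}0. \tag{5.3}$$

**Step 3: $h_n\to0$ as distributions, along a subsequence.** The distribution $(\chi_k-\chi_{k-1})h_n$ is supported in $\{|x|\ge b^{k-1}\}$ and has norm at most $2b^{kQ}$. Summing over $k$ shows that $(h_n)$ is bounded in $\mathcal S'$. Pass to a subsequence converging in $\mathcal S'$ to some $h$.

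Let $\psi=\int_Rp_t\,dt$, where $p_t$ is the density of $X(t)$. This is an even Schwartz function, and both $\psi$ and $\hat\psi$ are strictly positive.

Choose $\phi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. For a real fBm $y$ of index $H$, the spectral representation gives
$$\operatorname{Var}\Big(\sum_kc_ky_{s_k}\Big)=c_H\int_{\mathbb R}\Big|\sum_kc_k(e^{is_k\lambda}-1)\Big|^2|\lambda|^{-2H-1}d\lambda .$$
Also $\phi(s)=\frac1{2\pi}\int(e^{is\lambda}-1)\hat\phi(\lambda)\,d\lambda$. By Cauchy–Schwarz, $y_s\mapsto\phi(s)$ extends to a bounded linear functional on the Gaussian space of $y$.

Hence, for each $x\in\mathbb R^d$, there is $\ell_1$ in the Gaussian space of $Y^1$ with $E[\ell_1Y^1(s)]=\phi(s)x$. Weighting by $G=\exp(\ell_1-\frac12E\ell_1^2)$ shifts $X(t)$ by $x$ for every $t\in R$. Therefore
$$E[G\,A_R(g)]=(g*\psi)(x), \tag{5.4}$$
first for Schwartz functions $g$, and then for all $g\in\mathcal H$ by continuity.

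Take $g=h_n$ and use Step 2. This gives $h*\psi=0$. Since $\hat\psi$ has no zeros, $h=0$.

**Step 4: the contradiction.** Fix $k$ large enough that $\chi\chi_k=\chi$, and put $g_n=\chi_kh_n$. By Step 3, $\hat g_n\to0$ pointwise and locally boundedly, so (D₀) holds. As $(g_n)$ is bounded in $\mathcal H$, it follows that $g_n\to0$ in $H^{-Q/2-1}$.

The commutator $J\chi-\chi J$ is bounded from $H^{-Q/2-1}$ to $L^2$. This follows on the Fourier side from Young's inequality, the rapid decay of $\hat\chi$, and the estimate
$$\big|\langle\xi\rangle^{-Q/2}-\langle\eta\rangle^{-Q/2}\big|\le C\langle\xi-\eta\rangle^{Q/2+2}\langle\eta\rangle^{-Q/2-1}.$$
Hence
$$\|\chi Jg_n\|_2=\|J(\chi h_n)\|_2+o(1)\to1 .$$

Along a further subsequence, $(Jg_n)^2dx$ converges vaguely to a finite positive measure $\nu$, and $\int\chi^2d\nu=1$. Apply Proposition 6 with $m=2$ and $G=1$, and then (5.4) with $x=0$:
$$E\,A_R(\chi_kh_n)^2\longrightarrow\kappa\,E A_R(\nu)=\kappa\int\psi\,d\nu\ \ge\ \kappa\min_{\operatorname{supp}\chi}\psi>0 .$$
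This lower bound is independent of $k$, which contradicts (5.3). ∎

## 6. Proof of Theorem 1

Take $N=2$, $Y^1=B^1$, $Y^2=-B^2$, $z=0$ and $\varepsilon=n^{-H}$. Then $Q=2/H$, and the definitions of $\gamma$, $\kappa$ and $[f]$ in Sections 1.1 and 1.3 agree. By self-similarity, as processes,
$$I_n\overset{\rm law}=n^{2-Hd}A(f^\varepsilon),\qquad\text{so}\qquad n^{(Hd-2)/2}I_n\overset{\rm law}=\varepsilon^{-\gamma}A(f^\varepsilon).$$

In (a), Theorem 4(i) gives $1\Rightarrow3$ and identifies the limit. The implication $3\Rightarrow2$ is immediate. Theorem 4(ii), with $n=2^i$ and $b=2^H$, gives $2\Rightarrow1$. The sufficient condition follows from Corollary 5.

Under the hypotheses of (b) and (c), Taylor's formula and dominated convergence give $\hat f(\xi)=P(\xi)+o(|\xi|^k)$, with
$$P(\xi)=\frac1{k!}\int(-i\xi\cdot x)^kf(x)\,dx=\sum_{|\alpha|=k}\frac{m_\alpha}{\alpha!}(-i\xi)^\alpha .$$
Part (b) follows from Theorem 4(iii) and $|\log\varepsilon|=H\log n$. Part (c) follows from Theorem 4(iv), because $(-i\xi)^\alpha$ is the Fourier transform of $(-\partial)^\alpha\delta_0$. ∎
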